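\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\Ge}{\Gamma_\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\,d\mathcal{H}^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Stokes operator in a curved thin domain]{Uniform estimates for the Stokes operator in a curved thin domain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Stokes operator with Navier's slip boundary conditions in a thin domain of variable thickness around a closed surface in $\R^3$. Miura proved that its form norm and its graph norm are equivalent to the $H^1$- and $H^2$-norms, and that its difference from the viscous Laplacian is bounded by the $H^1$-norm, all with constants independent of the thickness. We give a short proof of these theorems. The two boundary components are level sets of one function with uniformly bounded derivatives, and this yields a uniform Gaffney inequality by the divergence theorem. The $H^2$-estimate follows when that first order inequality is applied to four explicit vector fields. No boundary integral of second derivatives and no calculus of covariant derivatives is needed. The proof also requires one derivative less of the surface and of the thickness functions.
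\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and main results}
Let $\Gamma\subset\R^3$ be a closed surface, $n$ its unit outward normal, and $g_0<g_1$ two functions on $\Gamma$. For small $\eps>0$ we consider the curved thin domain
\[
\Oe:=\{y+rn(y)\mid y\in\Gamma,\ \eps g_0(y)<r<\eps g_1(y)\}.
\]
Its boundary $\Ge$ has the two components $\Ge^i:=\{y+\eps g_i(y)n(y)\mid y\in\Gamma\}$, $i=0,1$. We write $n_\eps$ for the unit outward normal of $\Ge$ and set $P_\eps:=I_3-n_\eps\otimes n_\eps$. The subject of this paper is the Stokes system
\begin{equation}\label{E:Stokes}
-\nu\Delta u+\nabla p=f,\qquad \dv u=0\quad\text{in }\Oe
\end{equation}
with the slip boundary conditions
\begin{equation}\label{E:Slip}
u\cdot n_\eps=0,\qquad 2\nu P_\eps D(u)n_\eps+\gamma_\eps u=0\quad\text{on }\Ge.
\end{equation}
Here $\nu>0$ is fixed, $D(u)$ is the symmetric part of $\nabla u$, and the friction coefficient $\gamma_\eps$ equals a constant $\gamma_\eps^i\ge0$ on $\Ge^i$.

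Let $A_\eps$ be the corresponding Stokes operator. Under the assumptions recalled in Section \ref{S:Main}, Miura \cite{Mi1} established
\begin{gather}
c^{-1}\|u\|_{H^k(\Oe)}\le\|A_\eps^{k/2}u\|_{L^2(\Oe)}\le c\|u\|_{H^k(\Oe)},\quad u\in D(A_\eps^{k/2}),\ k=1,2,\label{E:I1}\\
\|A_\eps u+\nu\Delta u\|_{L^2(\Oe)}\le c\|u\|_{H^1(\Oe)},\quad u\in D(A_\eps),\label{E:I2}
\end{gather}
where $c$ does not depend on $\eps$. His results on global strong solutions and on the thin-film limit of the Navier--Stokes equations \cite{Mi2,Mi3} rest on these estimates. Our aim is to prove them by a much shorter argument. Apart from textbook material, we quote only the qualitative $H^2$-regularity of weak solutions in a fixed domain (Lemma \ref{L:Reg}). That result is also quoted in \cite{Mi1}, and no constant is taken from it.

\subsection{Ideas of the proofs}
A trace inequality on $\Oe$ loses a power of $\eps$, so boundary integrals can be estimated uniformly only if the contributions of $\Ge^0$ and $\Ge^1$ cancel. In \cite{Mi1} the normals, the Weingarten maps, and the derivatives of the Weingarten maps of the two surfaces are computed, compared, and interpolated for this purpose. We observe instead that $\Oe=\{0<s<\eps\}$, where
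\[
s(y+rn(y)):=\frac{r-\eps g_0(y)}{g_1(y)-g_0(y)}.
\]
This formula contains no negative power of $\eps$. Hence $N:=\nabla s/|\nabla s|$ has uniformly bounded derivatives, while $N=-n_\eps$ on $\Ge^0$ and $N=n_\eps$ on $\Ge^1$. The required cancellation is then just the divergence theorem for multiples of $N$. It gives the uniform Gaffney inequality
\begin{equation}\label{E:I3}
\|X\|_{H^1(\Oe)}\le c\left(\|\dv X\|_{L^2(\Oe)}+\|\curl X\|_{L^2(\Oe)}+\|X\|_{L^2(\Oe)}\right)
\end{equation}
for vector fields that are tangential or normal on $\Ge$, and at the same time a uniform version of Korn's second inequality.

The main saving is in the $H^2$-estimate. In \cite[Section 6]{Mi1}, $u$ is approximated by $H^3$ solutions of an auxiliary elliptic system, and a boundary integral containing $\nabla^2u$ is reduced by means of covariant derivatives on $\Ge$. We avoid both steps. By \eqref{E:Slip}, the function $u\cdot N$ vanishes on $\Ge$, and $v:=u-(u\cdot N)N$ satisfies $(N\cdot\nabla)v=Mu$ on $\Ge$ with a matrix $M$ that is uniformly bounded in $C^1$. Thus
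\[
\nabla(u\cdot N)\ \text{ is normal},\qquad \nabla v_j-(Mu)_jN\ \text{ is tangential}\quad(j=1,2,3).
\]
Up to first order terms in $u$, these four fields are curl free and their divergences are components of $\Delta u$. So \eqref{E:I3} bounds $\nabla^2u$.

For \eqref{E:I2} we correct the vorticity by a term of order zero as in \cite{Ho08,Ho10,Mi1}. The bounds for the corrector are now immediate, since it is written in terms of $N$. For \eqref{E:I1} with $k=1$ we keep the compactness scheme of \cite{HS,LM,Mi1}, but we identify the limit by testing with gradients, which makes traces unnecessary.

\subsection{Literature overview}
Raugel and Sell \cite{RS} initiated the study of the Navier--Stokes equations in thin domains. Slip conditions in thin domains over a flat base were treated in \cite{IRS,Ho10,HS}. The uniform Korn inequality around a closed hypersurface, with Killing fields as the obstruction, is due to Lewicka and M\"uller \cite{LM}. The work closest to ours is \cite{Mi1}, and we know of no other proof of \eqref{E:I1} with $k=2$ or of \eqref{E:I2} for a general closed surface. The function $s/\eps$ occurs there as an interpolation weight, and the tangential case of \eqref{E:Null} below corresponds to \cite[Lemma 4.3]{Mi1}.

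The integration by parts behind \eqref{E:I3} is classical, and so is the use of a transversal field to turn boundary integrals into volume integrals; see \cite[Theorems 3.1.1.1 and 1.5.1.10]{Gr}. The constant in Gaffney's inequality is studied in \cite{CDS,Ge}. Wang and Braunstein \cite{WB} give uniform Korn and Gaffney inequalities for tangential fields in shells of constant thickness around surfaces of revolution, the latter also by a cancellation between the two walls. Separating normal and tangential components is a familiar device in boundary regularity. Our contribution is to carry it out globally with the field $N$, so that the uniform second order estimate becomes a corollary of the first order one.

\subsection{Organization of this paper}
Section \ref{S:Main} states the theorems and Section \ref{S:Pre} introduces $s$ and $N$. Section \ref{S:Fund} contains the Gaffney inequality and the formulas on the boundary. The Korn inequality and the estimate for the vector Laplace operator are proved in Sections \ref{S:Korn} and \ref{S:Lap}, and the theorems in Section \ref{S:Proof}.

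\section{Main results}\label{S:Main}
Let $\Gamma$ be a compact, connected, oriented $C^4$ surface without boundary, and let $g_0,g_1\in C^3(\Gamma)$ satisfy $g:=g_1-g_0>0$. (In \cite{Mi1} the classes are $C^5$ and $C^4$.) We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Oe)$, and $\|\cdot\|_{H^k}$ for the norm of $H^k(\Oe)$. The letter $c$ denotes positive constants independent of $\eps$ and of the vector fields being estimated.

Let $P:=I_3-n\otimes n$, let $\nabla_\Gamma=P\nabla$ be the tangential gradient on $\Gamma$, and set $D_\Gamma(v):=\frac12P\{\nabla_\Gamma v+(\nabla_\Gamma v)^T\}P$. We need the spaces of Killing fields and of infinitesimal rigid displacements
\begin{align*}
\mathcal K_g(\Gamma)&:=\{v\in H^1(\Gamma)^3\mid v\cdot n=0,\ D_\Gamma(v)=0,\ v\cdot\nabla_\Gamma g=0\text{ on }\Gamma\},\\
\mathcal R&:=\{w(x)=a\times x+b\mid a,b\in\R^3,\ w\cdot n=0\text{ on }\Gamma\}.
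\end{align*}
The subspaces $\mathcal R_0$, $\mathcal R_1$, $\mathcal R_g$ of $\mathcal R$ are defined by requiring that $w$ be orthogonal on $\Gamma$ to $\nabla_\Gamma g_0$, $\nabla_\Gamma g_1$, $\nabla_\Gamma g$, respectively. The next two assumptions are those of \cite{Mi1}.

\begin{assumption}\label{A:1}
We have $\gamma_\eps^0,\gamma_\eps^1\le c\eps$ for all $\eps\in(0,1]$.
\end{assumption}

\begin{assumption}\label{A:2}
One of the following holds.
\begin{itemize}
\item[(A1)] For some $i\in\{0,1\}$ we have $\gamma_\eps^i\ge c^{-1}\eps$ for all $\eps\in(0,1]$.
\item[(A2)] $\mathcal K_g(\Gamma)=\{0\}$.
\item[(A3)] $\mathcal R_g=\mathcal R_0\cap\mathcal R_1$, $\mathcal R_g|_\Gamma=\mathcal K_g(\Gamma)$, and $\gamma_\eps^0=\gamma_\eps^1=0$ for all $\eps\in(0,1]$.
\end{itemize}
\end{assumption}

Put $\mathcal Z:=\{0\}$ in the cases (A1) and (A2), and $\mathcal Z:=\mathcal R_g$ in the case (A3). With the orthogonal complement taken in $L^2(\Oe)^3$, define
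\begin{gather*}
L^2_\sigma(\Oe):=\{u\in L^2(\Oe)^3\mid \dv u=0\text{ in }\Oe,\ u\cdot n_\eps=0\text{ on }\Ge\},\\
\mathcal H_\eps:=L^2_\sigma(\Oe)\cap\mathcal Z^\perp,\qquad \mathcal V_\eps:=\mathcal H_\eps\cap H^1(\Oe)^3,\\
a_\eps(u,\varphi):=2\nu\bigl(D(u),D(\varphi)\bigr)+\int_{\Ge}\gamma_\eps\,u\cdot\varphi\dH.
\end{gather*}
The three theorems below are Theorems 2.4, 2.6, and 2.7 of \cite{Mi1}.

\begin{theorem}\label{T:Form}
Let Assumptions \ref{A:1} and \ref{A:2} hold. Then there are $\eps_0\in(0,1]$ and $c>0$ such that
\[
c^{-1}\|u\|_{H^1}^2\le a_\eps(u,u)\le c\|u\|_{H^1}^2,\qquad \eps\in(0,\eps_0],\ u\in\mathcal V_\eps.
\]
\end{theorem}

The space $\mathcal V_\eps$ is dense in $\mathcal H_\eps$, because $L^2_\sigma(\Oe)\cap H^1(\Oe)^3$ is dense in $L^2_\sigma(\Oe)$ and contains the finite dimensional space $\mathcal Z$ (Lemma \ref{L:Rigid}). For $\eps\le\eps_0$ the form $a_\eps$ therefore defines a positive self-adjoint operator $A_\eps$ on $\mathcal H_\eps$, the Stokes operator: $u\in D(A_\eps)$ and $A_\eps u=f$ mean that $u\in\mathcal V_\eps$, $f\in\mathcal H_\eps$, and
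\begin{equation}\label{E:Weak}
a_\eps(u,\varphi)=(f,\varphi)\quad\text{for all }\varphi\in\mathcal V_\eps.
\end{equation}
Since $D(A_\eps^{1/2})=\mathcal V_\eps$ and $\|A_\eps^{1/2}u\|^2=a_\eps(u,u)$, Theorem \ref{T:Form} is \eqref{E:I1} with $k=1$.

\begin{theorem}\label{T:Diff}
Let Assumptions \ref{A:1} and \ref{A:2} hold, and let $\eps\in(0,\eps_0]$. Then $D(A_\eps)\subset H^2(\Oe)^3$ and
\[
\|A_\eps u+\nu\Delta u\|\le c\|u\|_{H^1},\qquad u\in D(A_\eps).
\]
\end{theorem}

\begin{theorem}\label{T:H2}
Let Assumptions \ref{A:1} and \ref{A:2} hold, and let $\eps\in(0,\eps_0]$. Then
\[
c^{-1}\|u\|_{H^2}\le\|A_\eps u\|\le c\|u\|_{H^2},\qquad u\in D(A_\eps).
\]
\end{theorem}

\section{Preliminaries}\label{S:Pre}
Our conventions are $(\nabla u)_{ij}=\partial_iu_j$ and $(a\otimes b)_{ij}=a_ib_j$.

\subsection{Closed surface}
Fix $\delta>0$ so small that $(y,r)\mapsto y+rn(y)$ is a $C^3$ diffeomorphism of $\Gamma\times[-\delta,\delta]$ onto a compact neighborhood $T$ of $\Gamma$ (see \cite[Section 14.6]{GT}). Its Jacobian $J(y,r)$ is continuous and positive, and $J(y,0)=1$. We denote its inverse by $x\mapsto(\pi(x),d(x))$ and set $\bar\eta:=\eta\circ\pi$ for a function $\eta$ on $\Gamma$. On $\Gamma$ we have $\nabla d=n$ and $\nabla\bar\eta=\nabla_\Gamma\eta$. The surface divergence is $\dv_\Gamma v:=\tr[\nabla_\Gamma v]$, and it equals $\tr[D_\Gamma(v)]$ because $P\nabla_\Gamma v=\nabla_\Gamma v$.

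\subsection{Curved thin domain}
From now on $\eps\in(0,1]$ is so small that $\eps|g_i|<\delta$ on $\Gamma$ for $i=0,1$. On $T$ we define
\[
s:=\frac{d-\eps\bar g_0}{\bar g},\qquad N:=\frac{\nabla s}{|\nabla s|},\qquad \partial_N:=N\cdot\nabla.
\]

\begin{lemma}\label{L:N}
We have $\|s\|_{C^3(T)}\le c$, $|\nabla s|\ge c^{-1}$, and $\|N\|_{C^2(T)}\le c$. Moreover, $\Ge$ is of class $C^3$ and $n_\eps=(-1)^{i+1}N$ on $\Ge^i$.
\end{lemma}

\begin{proof}
The functions $d/\bar g$ and $\bar g_0/\bar g$ belong to $C^3(T)$ and do not depend on $\eps$, which gives the first bound. Along a normal line of $\Gamma$ we have $\bar n\cdot\nabla s=1/\bar g$. This gives the second bound and hence the third. The remaining claims follow from $\Oe=\{0<s<\eps\}$, $\Ge^0=\{s=0\}$, and $\Ge^1=\{s=\eps\}$.
\end{proof}

We extend $P_\eps$ to $T$ by $P_\eps:=I_3-N\otimes N$. A vector field $X$ is called \emph{tangential} if $X\cdot N=0$ on $\Ge$, and \emph{normal} if $P_\eps X=0$ on $\Ge$. Since $P_\eps\nabla$ differentiates only along $\Ge$,
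\begin{equation}\label{E:Tan}
\phi=0\text{ on }\Ge\quad\Longrightarrow\quad P_\eps\nabla\phi=0\text{ on }\Ge
\end{equation}
for $\phi\in H^2(\Oe)$. The friction coefficient is extended by
\[
\rho:=\mu s-\gamma_\eps^0,\qquad \mu:=\eps^{-1}(\gamma_\eps^0+\gamma_\eps^1).
\]
By Lemma \ref{L:N},
\begin{equation}\label{E:Rho}
\rho N=\gamma_\eps n_\eps\ \text{ on }\Ge,\qquad |\rho|\le\eps\mu,\quad \nabla\rho=\mu\nabla s\ \text{ in }\overline{\Omega}_\eps.
\end{equation}
Assumption \ref{A:1} says that $\mu\le c$, and (A1) implies $\mu\ge c^{-1}$.

\begin{lemma}\label{L:Rigid}
We have $\mathcal R_0\cap\mathcal R_1\subset L^2_\sigma(\Oe)$. In particular, $\mathcal Z\subset L^2_\sigma(\Oe)$.
\end{lemma}

\begin{proof}
The flow $\Psi_t$ of $w\in\mathcal R_0\cap\mathcal R_1$ consists of rigid motions. It preserves $\Gamma$, since $w$ is tangent to $\Gamma$, and therefore $\Psi_t(y+rn(y))=\Psi_t(y)+rn(\Psi_t(y))$. It also preserves $g_0$ and $g_1$. Hence $s\circ\Psi_t=s$, so that $w\cdot\nabla s=0$. Finally, $\dv w=0$.
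\end{proof}

\section{Fundamental inequalities and formulas}\label{S:Fund}
We begin with the inequality on which the paper is built.

\begin{lemma}\label{L:Gaf}
If $X\in H^1(\Oe)^3$ is tangential or normal, then
\begin{align}
\|X\|_{H^1}&\le c\left(\|\dv X\|+\|\curl X\|+\|X\|\right),\label{E:Gaf}\\
\|X\|_{H^1}&\le c\left(\|D(X)\|+\|X\|\right).\label{E:Korn2}
\end{align}
\end{lemma}

\begin{proof}
Set $Q(X):=(\dv X)^2-\tr[(\nabla X)^2]$. Pointwise,
\[
|\nabla X|^2=|\curl X|^2+(\dv X)^2-Q(X)=2|D(X)|^2-(\dv X)^2+Q(X).
\]
By Young's inequality, both claims thus follow from
\begin{equation}\label{E:Null}
\left|\int_{\Oe}Q(X)\,dx\right|\le c\|X\|\,\|X\|_{H^1}.
\end{equation}

It suffices to prove \eqref{E:Null} for $X\in C^2(\overline\Omega_\eps)^3$. Indeed, let $\Pi:=P_\eps$ in the tangential case and $\Pi:=N\otimes N$ in the normal case, so that $X-\Pi X\in H^1_0(\Oe)^3$. Choose $Y_k\in C^\infty(\overline\Omega_\eps)^3$ and $Z_k\in C_c^\infty(\Oe)^3$ converging in $H^1$ to $X$ and $X-\Pi X$. Then the $C^2$ fields $\Pi Y_k+Z_k$ satisfy the same boundary condition as $X$ and converge to $X$ in $H^1$.

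For $X$ of class $C^2$ we have $Q(X)=\dv F$ with $F:=(\dv X)X-(X\cdot\nabla)X$. Put $\phi:=X\cdot N$. If $X$ is tangential, then $\phi=0$ and $X\cdot\nabla\phi=0$ on $\Ge$, so that
\[
F\cdot N=-N\cdot(X\cdot\nabla)X=X\cdot(\nabla N)X\quad\text{on }\Ge.
\]
If $X$ is normal, then $X=\phi N$ on $\Ge$. By \eqref{E:Tan} and $P_\eps N=0$,
\begin{align*}
F\cdot N&=\phi\,(\dv X-N\cdot\partial_NX)=\phi\tr[P_\eps\nabla X]\\
&=\phi\tr[P_\eps\nabla(\phi N)]=|X|^2\tr[P_\eps\nabla N]\quad\text{on }\Ge.
\end{align*}
In both cases $F\cdot N=X\cdot SX$ on $\Ge$, where the matrix $S$ satisfies $\|S\|_{C^1(T)}\le c$ by Lemma \ref{L:N}. Since $n_\eps=\pm N$, the fields $F$ and $(X\cdot SX)N$ have the same normal component on $\Ge$. The divergence theorem gives
\[
\int_{\Oe}Q(X)\,dx=\int_{\Oe}\dv\bigl[(X\cdot SX)N\bigr]\,dx,
\]
and the last integrand is at most $c(|X|^2+|X||\nabla X|)$ in absolute value.
\end{proof}

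The same device evaluates the friction term.

\begin{lemma}\label{L:Fric}
For $u\in H^1(\Oe)^3$ we have
\[
\left|\int_{\Ge}\gamma_\eps|u|^2\dH-\mu\int_{\Oe}|\nabla s|\,|u|^2\,dx\right|\le c\eps\mu\|u\|_{H^1}^2.
\]
\end{lemma}

\begin{proof}
By \eqref{E:Rho}, the boundary integral is the integral over $\Oe$ of
\[
\dv(\rho|u|^2N)=\mu|\nabla s|\,|u|^2+\rho\dv(|u|^2N),
\]
and $|\rho|\le\eps\mu$.
\end{proof}

Next we write the slip conditions in two convenient forms.

\begin{lemma}\label{L:Slip}
Let Assumption \ref{A:1} hold. There are matrix fields $M$ and $G$, bounded in $C^1(\overline\Omega_\eps)$ uniformly in $\eps$, such that every $u\in H^2(\Oe)^3$ with \eqref{E:Slip} satisfies
\[
\partial_N(P_\eps u)=Mu,\qquad P_\eps\curl u=Gu\quad\text{on }\Ge.
\]
\end{lemma}

\begin{proof}
All identities below are on $\Ge$. Applying \eqref{E:Tan} to $u\cdot N$ we get
\[
P_\eps(\nabla u)N=-P_\eps(\nabla N)u.
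\]
By \eqref{E:Rho}, the second condition in \eqref{E:Slip} reads $P_\eps\{(\nabla u)N+\partial_Nu\}=-\nu^{-1}\rho u$. As $u=P_\eps u$, it follows that
\[
P_\eps\partial_Nu=P_\eps Bu,\qquad B:=\nabla N-\nu^{-1}\rho I_3.
\]
Thus the first formula holds with $M:=P_\eps B+\partial_NP_\eps$. Furthermore,
\[
P_\eps\curl u=N\times(\curl u\times N)=N\times\{\partial_Nu-(\nabla u)N\}=N\times(B+\nabla N)u,
\]
so the second holds with the matrix $G$ of the map $a\mapsto N\times(B+\nabla N)a$. The bounds follow from Lemma \ref{L:N}, \eqref{E:Rho}, and $\mu\le c$.
\end{proof}

\section{Korn's inequality on a curved thin domain}\label{S:Korn}
We now remove the term $\|X\|$ from \eqref{E:Korn2}.

\begin{lemma}\label{L:Korn}
Let {\upshape(A2)} or {\upshape(A3)} hold. Then there are $\eps_K>0$ and $c>0$ such that $\|u\|_{H^1}\le c\|D(u)\|$ for all $\eps\le\eps_K$ and all tangential $u\in H^1(\Oe)^3\cap\mathcal Z^\perp$.
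\end{lemma}

\begin{proof}
In both cases $\mathcal Z|_\Gamma=\mathcal K_g(\Gamma)$. If the lemma fails, then by \eqref{E:Korn2} there are $\eps_k\to0$ and tangential fields $u_k\perp\mathcal Z$ on $\Omega_{\eps_k}$ with
\begin{equation}\label{E:Seq}
\|u_k\|^2=\eps_k,\qquad \|D(u_k)\|^2=o(\eps_k),\qquad \|\nabla u_k\|^2\le c\eps_k.
\end{equation}
On $\Sigma:=\Gamma\times(0,1)$ let $h(y,t):=g_0(y)+tg(y)$ and $\Phi_k(y,t):=y+\eps_kh(y,t)n(y)$. Then $\Phi_k$ is a diffeomorphism onto $\Omega_{\eps_k}$, and
\begin{equation}\label{E:CoV}
\frac1{\eps_k}\int_{\Omega_{\eps_k}}\psi\,dx=\int_\Sigma(\psi\circ\Phi_k)\,g\,J(y,\eps_kh)\dH\,dt
\end{equation}
for integrable $\psi$. The weight converges uniformly to $g>0$. For $U_k:=u_k\circ\Phi_k$ the chain rule gives
\[
\partial_tU_k=\eps_kg\,[(\nabla u_k)\circ\Phi_k]^Tn,\qquad
\nabla_\Gamma U_k=\{P+\eps_k\nabla_\Gamma(hn)\}\,[(\nabla u_k)\circ\Phi_k].
\]
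In particular, $|D_\Gamma(U_k)|\le(|D(u_k)|+c\eps_k|\nabla u_k|)\circ\Phi_k$. By \eqref{E:Seq} and \eqref{E:CoV}, $U_k$ is bounded in $H^1(\Sigma)^3$, while $\partial_tU_k$ and $D_\Gamma(U_k)$ tend to zero in $L^2(\Sigma)$. By Rellich's theorem, a subsequence of $U_k$ converges weakly in $H^1$ and strongly in $L^2$ to a field $v\in H^1(\Gamma)^3$ that is independent of $t$ and satisfies $D_\Gamma(v)=0$.

Let $\varphi\in C^1(T)$. Since $u_k$ is tangential and $|\dv u_k|\le\sqrt3\,|D(u_k)|$, we have $(u_k,\nabla\varphi)=-(\dv u_k,\varphi)=o(\eps_k)$. Dividing by $\eps_k$ and using \eqref{E:CoV} we obtain
\[
\int_\Gamma g\,v\cdot\nabla\varphi\dH=0.
\]
Let $\eta\in C^1(\Gamma)$ be arbitrary. The choice $\varphi=d\,\bar\eta$ gives $v\cdot n=0$, and then the choice $\varphi=\bar\eta$ gives $\dv_\Gamma(gv)=0$. As $\dv_\Gamma v=\tr[D_\Gamma(v)]=0$, we conclude that $v\cdot\nabla_\Gamma g=0$. Hence $v\in\mathcal K_g(\Gamma)$.

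Take $w\in\mathcal Z$ with $w|_\Gamma=v$. Then $w\circ\Phi_k\to v$ uniformly on $\Sigma$. Since $u_k\perp w$,
\[
\eps_k=\|u_k\|^2\le\|u_k-w\|^2\le c\eps_k\|U_k-w\circ\Phi_k\|_{L^2(\Sigma)}^2=o(\eps_k),
\]
which is a contradiction.
\end{proof}

\begin{remark}
The condition $|(u,w)|\le\beta\|u\|\|w\|$ with $\beta\in[0,1)$ implies $(1-\beta^2)\|u\|^2\le\|u-w\|^2$, so it can replace orthogonality in the last step. One may also use $\bar v$ in place of $w$ there, with no assumption on $\mathcal K_g(\Gamma)$. The same proof therefore gives the versions with an angle condition in \cite[Lemmas 5.6 and 5.7]{Mi1}, the first of which is due to \cite{LM}.
\end{remark}

\section{Uniform a priori estimate for the vector Laplace operator}\label{S:Lap}
The following is \cite[Lemma 6.1]{Mi1}. Here $u$ need not be solenoidal.

\begin{lemma}\label{L:Lap}
Let Assumption \ref{A:1} hold. Then every $u\in H^2(\Oe)^3$ with \eqref{E:Slip} satisfies
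\[
\|u\|_{H^2}\le c\left(\|\Delta u\|+\|u\|_{H^1}\right).
\]
\end{lemma}

\begin{proof}
Write $u=v+\phi N$ with $v:=P_\eps u$ and $\phi:=u\cdot N$, and define the $H^1$ fields
\[
X_0:=\nabla\phi,\qquad X_j:=\nabla v_j-(Mu)_jN,\quad j=1,2,3.
\]
The field $X_0$ is normal by \eqref{E:Tan}, and $X_1,X_2,X_3$ are tangential by Lemma \ref{L:Slip}. Let $R:=|u|+|\nabla u|$. Gradients are curl free, $N$ is uniformly bounded in $C^2$, and $M$ is uniformly bounded in $C^1$. Hence the product rule gives, a.e.\ in $\Oe$,
\[
|X_j|+|\curl X_j|\le cR,\qquad |\dv X_j|\le c(|\Delta u|+R),\qquad j=0,\dots,3,
\]
and
\[
|\nabla^2u|\le c\left(|\nabla^2v|+|\nabla^2\phi|+R\right)\le c\sum_{j=0}^3|\nabla X_j|+cR.
\]
The lemma follows by applying \eqref{E:Gaf} to each $X_j$.
\end{proof}

\section{Proofs of the main results}\label{S:Proof}

\begin{proof}[Proof of Theorem \ref{T:Form}]
The upper bound follows from Lemma \ref{L:Fric} and $\mu\le c$. Under (A2) or (A3) the lower bound follows from Lemma \ref{L:Korn}. Under (A1) we have $\mu\ge c^{-1}$. We divide the inequality of Lemma \ref{L:Fric} by $\mu$ and use $|\nabla s|\ge c^{-1}$ to get
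\[
\|u\|^2\le c\,a_\eps(u,u)+c\eps\|u\|_{H^1}^2.
\]
By \eqref{E:Korn2} the same bound holds for $\|u\|_{H^1}^2$, and the last term is absorbed when $\eps$ is small.
\end{proof}

We now quote the regularity theorem for a fixed bounded domain with $C^3$ boundary. See \cite{SS,Be,AR} for $\gamma_\eps\equiv0$ and \cite[Theorem 2.1]{AACG} for $\gamma_\eps\not\equiv0$.

\begin{lemma}\label{L:Reg}
Fix $\eps$. Suppose that $f\in L^2(\Oe)^3$ and $u\in L^2_\sigma(\Oe)\cap H^1(\Oe)^3$ satisfy $a_\eps(u,\varphi)=(f,\varphi)$ for all $\varphi\in L^2_\sigma(\Oe)\cap H^1(\Oe)^3$. Then $u\in H^2(\Oe)^3$, and \eqref{E:Stokes}--\eqref{E:Slip} hold with some $p\in H^1(\Oe)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Diff}]
Let $u\in D(A_\eps)$ and $f:=A_\eps u$. By Lemma \ref{L:Rigid},
\[
L^2_\sigma(\Oe)\cap H^1(\Oe)^3=\mathcal V_\eps\oplus\mathcal Z.
\]
For $\varphi\in\mathcal Z$ both sides of \eqref{E:Weak} vanish: $f\perp\mathcal Z$, $D(\varphi)=0$, and $\gamma_\eps=0$ if $\mathcal Z\ne\{0\}$. So Lemma \ref{L:Reg} applies. Thus $u\in H^2(\Oe)^3$ satisfies \eqref{E:Slip}, and $A_\eps u+\nu\Delta u=\nabla p$ with $p\in H^1(\Oe)$.

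By Lemma \ref{L:Slip}, the $H^1$ field $\omega:=\curl u-Gu$ is normal. For $q\in C^\infty(\overline\Omega_\eps)$ we therefore have
\[
(\curl\omega,\nabla q)=\int_{\Ge}(n_\eps\times\omega)\cdot\nabla q\dH=0,
\]
and $(\curl\omega,\nabla p)=0$ by density. Also $(A_\eps u,\nabla p)=0$, since $A_\eps u\in L^2_\sigma(\Oe)$. As $\dv u=0$, we have $-\Delta u=\curl\omega+\curl(Gu)$, and so
\[
\|\nabla p\|^2=\nu(\Delta u,\nabla p)=-\nu\bigl(\curl(Gu),\nabla p\bigr)\le c\|u\|_{H^1}\|\nabla p\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:H2}]
Let $u\in D(A_\eps)$. The upper bound is immediate from Theorem \ref{T:Diff}. By Theorem \ref{T:Form},
\[
\|u\|_{H^1}^2\le c\,a_\eps(u,u)=c\,(A_\eps u,u)\le c\|A_\eps u\|\,\|u\|,
\]
and hence $\|u\|_{H^1}\le c\|A_\eps u\|$. We have seen that $u$ satisfies \eqref{E:Slip}, so Lemma \ref{L:Lap} and Theorem \ref{T:Diff} yield
\[
\|u\|_{H^2}\le c\left(\|\Delta u\|+\|u\|_{H^1}\right)\le c\left(\|A_\eps u\|+\|u\|_{H^1}\right)\le c\|A_\eps u\|.\qedhere
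\]
\end{proof}

\end{document}
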